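\documentclass[10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,times,cite}

\newcommand{\rdss}{\mathbb{CAP}}
\newcommand{\indx}{\mathrm{INDEX}}
\newcommand{\minrank}{\mathrm{minrank}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\gain}{\mathsf{Gain}}
\newcommand{\cost}{\mathsf{Cost}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\sloppy
\allowdisplaybreaks

\title{The Approximation Threshold of Storage Capacity over a Fixed Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The storage capacity of a graph is the largest amount of information that its vertices can hold, one symbol each, when every symbol must be recoverable from the neighboring ones. In an undirected graph, replication along a maximal matching attains half of the capacity. We prove that over every fixed alphabet no polynomial-time algorithm has a better constant ratio, unless $\mathrm{NP}=\mathrm{ZPP}$. For all $\eps>0$ and $Q$, it is NP-hard under randomized reductions to distinguish graphs with a linear storage code of rate $1-\eps$ from graphs in which every code, linear or not, over an alphabet of size at most $Q$ has rate at most $1/2+\eps$. This holds for triangle-free graphs of bounded degree.

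For directed graphs we replace $1/2+\eps$ by $\eps$, which rules out every constant ratio. In terms of index coding, it is hard to save an $\eps$ fraction of the transmissions even when all but an $\eps$ fraction can be saved. The limiting capacity over unbounded alphabets is not covered by our results.
\end{abstract}

\section{Introduction}

A distributed storage system must be able to rebuild a failed server, preferably by contacting few others \cite{gopalan}. If the servers are joined by a fixed network, one may ask that a repair involve only the neighbors of the failed server. This model is due to Mazumdar \cite{maz} and to Shanmugam and Dimakis \cite{sd}. The number of $q$-ary symbols that a graph $G$ can store under this requirement is its {\em storage capacity} $\rdss_q(G)$. The same quantity is Riis's guessing number \cite{riis}. Up to a logarithmic additive term, it is also the number of transmissions that side information saves in index coding \cite{bbjk,alon,maz}.

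The basic algorithmic result on this quantity is from \cite{maz}. If an undirected graph has matching number $M(G)$ and vertex cover number $VC(G)$, then
\begin{equation}\label{eq:sandwich}
M(G)\le \rdss_q(G)\le VC(G)\le 2M(G).
\end{equation}
The lower bound comes from storing the same symbol at both ends of each edge of a matching. This {\em matching code} is therefore within a factor $2$ of optimal. Better ratios are known for restricted classes, such as planar graphs \cite{mmv,afm}, and the problem is fixed-parameter tractable \cite{havivker}. For general graphs the factor $2$ has not been improved.

It was suggested in \cite{maz}, and again in \cite{mmv}, that an improvement is unlikely because vertex cover is hard to approximate within a factor below $2$. (That hardness follows from the unique games conjecture \cite{kr}, and a recent preprint removes the assumption \cite{oai}.) This reasoning excludes an algorithm whose codes are within a factor less than $2$ of $VC(G)$. It does not exclude one whose codes are within such a factor of $\rdss_q(G)$, since the capacity itself may be only about half of $VC(G)$.

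The published hardness results for index coding do not settle the matter either. Those of \cite{peeters,ls,ch} separate two bounded values of the code length, and this changes the number of saved transmissions in an $n$-vertex graph by a factor $1+o(1)$. The hardness of approximating the savings in \cite{cic} is for a more general model, where several receivers may request one message. We know of no published constant-factor lower bound for $\rdss_q$.

In this paper we prove that the threshold is exactly $2$, for every fixed alphabet and for arbitrary nonlinear codes. The hardness is not inherited from vertex cover: every graph in our reduction has a vertex cover number close to $n$.

Our graphs consist of many overlapping copies of a small graph with a high-rate code, except that the edges of these copies are left out. The missing edges are put in groups of $w$, and all edges in a group can be simulated with one parity check. This is cheap only if many edges of the group are in use at the same time. We form the groups according to a $2$-to-$1$ game, so that they can be used efficiently only when the game has a good labeling. The difficulty in the converse is that a nonlinear code need not choose among the copies. It may use all of them a little. We bound the entropy of any code by a sum of local terms, and show that such weak use contributes only at third order.

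Several ingredients have precedents. The one-check simulation is the butterfly-type gadget behind the network coding gaps of \cite{hwz,zll}, and the way it is substituted for edges resembles the product of \cite{bgs}. Turning agreement of labels into sharing of a cost goes back to Feige's reduction for set cover \cite{feige}. Our entropy bound is a variant of the Bethe-type inequalities for random graphs and random lifts \cite{bowen,vontobel,bs,bgh}, and the conditioning that it requires is related to the pinning method \cite{cp}.

\subsection{Results and organization}

\begin{itemize}
\item {\em The threshold:} Section~\ref{sec:rdss} recalls the model and states the main result, Thm.~\ref{thm:main}. Its consequences for storage capacity, index coding and minrank are in Cor.~\ref{cor:main}.

\item {\em The reduction and its codes:} Section~\ref{sec:con} builds the graphs. When the underlying formula is satisfiable, it gives a code of rate $1-\eps$ that works over every alphabet.

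\item {\em The converse:} Section~\ref{sec:conv} bounds the rate of every code when the formula is unsatisfiable. Directed and undirected graphs are treated together. Two general lemmas are proved in the appendix.

\item {\em Larger alphabets:} Section~\ref{sec:large} shows that the bound on the alphabet is essential for our graphs, and lists what remains open.
\end{itemize}

The only deep result that we assume is the $2$-to-$1$ Games Theorem (Thm.~\ref{thm:game}).

\section{Recoverable distributed storage systems}\label{sec:rdss}

Let $G(V,E)$ be a directed graph on $n$ vertices, which we call {\em servers}, and let $N(v)$ be the set of out-neighbors of $v$. An undirected edge counts as two opposite arcs. We write $\tilde G$ for the undirected graph underlying $G$, and $[k]=\{1,\dots,k\}$.

\begin{definition}[\cite{maz}]
A {\em recoverable distributed storage system (RDSS) code} for $G$ over an alphabet $\Sigma$ of size $q$ is a set $\cC\subseteq\Sigma^V$ on which each coordinate $x_v$ is a function of $x_{N(v)}$. Its rate is $(\log_q|\cC|)/n$. The largest value of $\log_q|\cC|$ is $\rdss_q(G)$.
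\end{definition}

In index coding, a sender broadcasts a function of $x\in\Sigma^V$ from which each $v$ can find $x_v$, given $x_{N(v)}$. The least number of symbols that suffices is $\indx_q(G)$. For linear codes over $\mathbb F_q$ it is $\minrank_q(G)$ \cite{bbjk}. The inputs that produce the most frequent broadcast form an RDSS code, so
\begin{equation}\label{eq:dual}
n-\indx_q(G)\le\rdss_q(G).
\end{equation}

\begin{theorem}\label{thm:main}
For every $\eps>0$ and $Q\ge2$, there is a randomized polynomial-time algorithm that maps a 3-CNF formula $\varphi$ to a directed graph $G$ with the following properties. The graph $\tilde G$ is triangle-free, and its degrees are bounded in terms of $\eps$ and $Q$.
\begin{enumerate}
\item If $\varphi$ is satisfiable, then always, for every $q\ge2$,
$$
\rdss_q(G)\ge(1-\eps)n,\qquad \indx_q(G)\le\eps n .
$$
Both bounds are attained by linear codes, and both hold for $\tilde G$ as well.
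\item If $\varphi$ is unsatisfiable, then with probability $1-o(1)$, for every $2\le q\le Q$,
$$
\rdss_q(G)\le\eps n,\qquad \rdss_q(\tilde G)\le\Big(\frac12+\eps\Big)n .
$$
\end{enumerate}
\end{theorem}

A vector of $t$ symbols is one symbol from an alphabet of size $q^t$. The second part thus covers vector codes of any fixed length.

\begin{corollary}\label{cor:main}
Fix $q\ge2$ and suppose $\mathrm{NP}\ne\mathrm{ZPP}$. No polynomial-time algorithm approximates $\rdss_q$ within a constant less than $2$ on undirected graphs, or within any constant on directed graphs. The same is true of $n-\indx_q$ and, for prime powers $q$, of $n-\minrank_q$.
\end{corollary}
\begin{IEEEproof}
By \eqref{eq:dual}, all three quantities have the gap of Thm.~\ref{thm:main}. For small $\eps$, an approximation algorithm would give a test that accepts every satisfiable formula and rejects each unsatisfiable one with probability $1-o(1)$. Then $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.
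\end{IEEEproof}

For all three quantities, a matching gives the ratio $2$ on undirected graphs, by \eqref{eq:sandwich} and \eqref{eq:dual}. The undirected bounds are therefore tight.

\section{Construction of the graphs and codes}\label{sec:con}

Fix $\eps\in(0,1/2)$ and $Q$. We first describe the small graph and the game, and then combine them.

\subsection{A triangle-free graph with a high-rate code}

Triangle-free graphs with codes of rate close to $1$ are known \cite{havivmin,bsy,hx}. We need an oriented example defined over the integers, for which there is a short construction.

\begin{lemma}\label{lem:J}
For every $a\ge2$ there is a directed graph $J$, on $s$ vertices say, such that:
\begin{enumerate}
\item $J$ has no loops or opposite arcs, and $\tilde J$ has no triangle. In particular, any three arcs form a forest.
\item There are at most $2s/a$ integer linear forms whose integer span contains $x_v-\sum_{u\in N(v)}x_u$ for every vertex $v$.
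\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $P$ be the set of ordered pairs of distinct elements of $[a]$. The vertices are the pairs $(i,y)$ with $i\in[a]$ and $y\in[a^2]^P$. There is an arc from $(i,y)$ to $(j,y')$ if $i\ne j$ and $y,y'$ differ exactly in coordinate $(i,j)$.

Opposite arcs would have to change different coordinates, so there are none. The vertices of a triangle would have distinct first entries. Its edges would then change three different coordinates once each, which is impossible.

For each $y$ take the form $f_y=\sum_i x_{(i,y)}$. For each $(i,j)\in P$ and each line in direction $(i,j)$, take the sum of $x_{(j,y')}$ over the points $y'$ of that line. This gives $s/a+s(a-1)/a^2\le 2s/a$ forms. Subtracting from $f_y$ the forms of the lines through $y$ in the directions $(i,j)$, $j\ne i$, gives the form required for $v=(i,y)$.
\end{IEEEproof}

We take $a=\lceil8/\eps\rceil$, number the arcs of $J$ from $1$ to $d$, and set $w=\lceil8d/\eps\rceil$.

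\subsection{Games}

A {\em $2$-to-$1$ game} consists of sets $U$ and $Z$, an integer $R$, and an explicitly given rational probability distribution on a set $\mathcal E$ of constraints. A constraint $e$ has ends $u\in U$ and $z\in Z$ and an exactly two-to-one map $\pi_e:[2R]\to[R]$. A labeling assigns $\alpha_u\in[2R]$ to each $u$ and $b_z\in[R]$ to each $z$. It satisfies $e$ if $\pi_e(\alpha_u)=b_z$. The {\em value} of the game is the largest probability with which a labeling satisfies a random constraint.

\begin{theorem}[\cite{kms17,dkkms,bks,kms23}]\label{thm:game}
For every $\delta>0$ there are an $R$ and a polynomial-time reduction from 3SAT to $2$-to-$1$ games with this $R$, such that satisfiable formulas give value at least $1-\delta$ and unsatisfiable ones give value at most $\delta$.
\end{theorem}

We use a constant $\delta\le\eps/(4d)$ that is fixed in \eqref{eq:const} below. Draw $u$ as the end in $U$ of a random constraint. Then draw constraints $e_1,\dots,e_d$ independently, conditioned on having the end $u$. Let $z_j$ be the other end of $e_j$.

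List each tuple $(u;e_1,\dots,e_d)$ of probability $p$ exactly $\lceil Np\rceil$ times, where $N=\lceil|\varphi|\,|\mathcal E|^d/\delta\rceil$. The entries of this list $\cT$ are called {\em sites}. The list has polynomial length, and a uniformly random site is within total variation distance $\delta$ of the random tuple.

\begin{lemma}\label{lem:lists}
Suppose the game has value at most $\delta$, and let $\Lambda_z\subseteq[R]$, $z\in Z$, be sets of size at most $\Lambda$. Call a site {\em bad} if there is an $\alpha\in[2R]$ with $\pi_{e_j}(\alpha)\in\Lambda_{z_j}$ for at least two indices $j$. The fraction of bad sites is at most $(d^2\Lambda^2+1)\delta$.
\end{lemma}
\begin{IEEEproof}
For the random tuple, let $p$ be the probability that some $\alpha$ works for both indices $1$ and $2$. Label each $z$ by a random element of $\Lambda_z$. For each $u$, draw a constraint $e_1$ at $u$ and label $u$ by a random element of $\pi_{e_1}^{-1}(\Lambda_{z_1})$. Use any label when the set is empty. This labeling satisfies a random constraint with probability at least $p/(2\Lambda^2)$, so $p\le2\Lambda^2\delta$. Sum over the $\binom d2$ pairs of indices and add the total variation distance.
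\end{IEEEproof}

\subsection{The storage graph}

Put $m=w|\cT|$. All random choices below are uniform and independent.

{\em Servers.} Each site has $m$ servers for every vertex of $J$. That vertex is the {\em position} of the server. Thus $n=sm|\cT|=sw|\cT|^2$.

{\em Cells.} For each site and each $\alpha\in[2R]$, divide the servers of the site into $m$ {\em cells} with label $\alpha$. Every cell has one server of each position, and for each position the servers are assigned to the cells by a random bijection. A server lies in $2R$ cells. We regard a cell as a copy of $J$ and call the copies of the arcs {\em links}. A link belongs to its cell and has a tail and a head. Links are not added to the graph.

{\em Groups.} Put the $j$th link of each cell with label $\alpha$ at the site $(u;e_1,\dots,e_d)$ into the {\em bucket} $(j,z_j,\pi_{e_j}(\alpha))$. If $n_{j,z}$ sites have $z_j=z$, then each bucket $(j,z,b)$ holds $2mn_{j,z}$ links. Divide every bucket at random into ordered {\em groups} of $w$ links.

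{\em Arcs.} For any two distinct links $\ell,\ell'$ in the same group, $G$ has an arc from the tail of $\ell$ to the head of $\ell'$.

The links in a group are copies of a single arc of $J$. Hence mapping a server to its position is a homomorphism from $G$ to $J$. It follows that $G$ has no loops and that $\tilde G$ has no triangles. The degrees are at most $2Rdw$. Note also that a cell has at most one link in any group.

\subsection{Construction of the code}

The {\em check} of a group is the sum of the symbols at the heads of its links.

\begin{proposition}\label{prop:yes}
If the game has value at least $1-\delta$, then part 1 of Thm.~\ref{thm:main} holds for every outcome of the random choices.
\end{proposition}
\begin{IEEEproof}
Fix a labeling of value at least $1-\delta$. At each site, {\em select} the cells with label $\alpha_u$. The selected cells partition the servers. Take the forms of Lemma~\ref{lem:J} on every selected cell, and the check of every group that contains a link of a selected cell.

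The buckets $(j,z,b_z)$ contain $2dm|\cT|/w$ groups in all. A link of a selected cell is in one of these buckets unless its constraint $e_j$ is violated, and this happens for at most $2\delta dm|\cT|$ links. So the number of forms is at most
$$
\frac{2n}{a}+\Big(\frac2w+2\delta\Big)dm|\cT|\le\eps n .
$$

Let $v$ be a server. Take the form that Lemma~\ref{lem:J} gives for $v$ in its selected cell, and add the checks of the groups of the links leaving $v$ in that cell. The heads of these links cancel. What remains is $x_v$ plus a sum of symbols of out-neighbors of $v$ in $G$.

Over $\mathbb Z_q$ or $\mathbb F_q$, the common zeros of the forms are therefore an RDSS code with at least $q^{(1-\eps)n}$ words. Broadcasting the values of the forms is an index code. Both codes also work for $\tilde G$.
\end{IEEEproof}

\section{The converse bound}\label{sec:conv}

Fix $q\le Q$. We write $\kappa=1$ when the storage graph is $G$ and $\kappa=2$ when it is $\tilde G$. The goal is to show that every code has rate at most $1-1/\kappa+\eps$.

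Entropies are in nats, and $H_{\rm b}$ is the binary entropy function. The {\em total correlation} of $W_1,\dots,W_r$ is
$$
\TC(W_1;\dots;W_r)=\sum_iH(W_i)-H(W_1,\dots,W_r).
$$
It is the relative entropy of the joint law with respect to the product of the marginals. So it cannot increase when the $W_i$ are replaced by functions of themselves.

Let $\eps_1=\eps/6$, and choose $\sigma\in(0,1/2]$ with $QH_{\rm b}(\sigma)\le\eps_1/4$. Set
\begin{align}
r&=s+dw,\qquad \eta=\frac{\eps_1}{2sw},\qquad \tau=\frac{\eta^3\sigma^{6r}}{100},\nonumber\\
K&=\frac{2s\ln Q}{\eps_1\tau},\qquad \rho=(2w)^{-3}e^{-6(2^d+1)},\nonumber\\
\Lambda&=\frac{dK}{\rho},\qquad \delta\le\min\Big\{\frac{\eps}{4d},\frac{\eps_1}{d^2\Lambda^2+1}\Big\},\label{eq:const}
\end{align}
with $\delta$ a positive rational. All these constants are chosen before $R$.

\subsection{An entropy bound for random wirings}

A {\em wiring scheme} with parameters $(n,D)$ has at most $Dn$ {\em nodes} and at most $Dn$ {\em ports}. Each port belongs to a node and has a fixed map $[D]\to[D]$. The ports are divided into at most $D\sqrt n$ {\em bundles}, and each bundle into two halves of equal size. A {\em wiring} is a bijection between the halves of every bundle. Its pairs are called {\em wires}.

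An assignment of a value in $[D]$ to each node is {\em consistent} if the two ports of every wire map the values of their nodes to the same element. That element is the {\em signal} on the wire. For a random consistent assignment $P$, let $P_y$ be the value of node $y$ and $L_f$ the signal on wire $f$. We call $P$ {\em $\lambda$-stable} if
\begin{equation}\label{eq:stable}
\sum_f I(L_f;W)\le H(W)/\lambda
\end{equation}
for every function $W$ of $P$.

\begin{lemma}\label{lem:bethe}
Fix $D$ and $\lambda,\xi>0$, and let $n$ be large. With probability at least $1-e^{-n}$, a uniformly random wiring has the property that every $\lambda$-stable random consistent assignment satisfies
\begin{equation}\label{eq:bethe}
H(P)\le\sum_yH(P_y)-\sum_fH(L_f)+\xi n .
\end{equation}
\end{lemma}

The law of $P$ may depend on the wiring. The proof is in the appendix.

To apply the lemma, let $X$ be a random word indexed by the servers. For a link $\ell$, let $X_\ell$ be the pair of symbols at its tail and head, and let $h(\ell)$ be its group. For a group $h$, let $Y_h$ be the list of the pairs $X_\ell$, $\ell\in h$. Let $Y_\ell$ be the cyclic shift of $Y_{h(\ell)}$ that starts with $X_\ell$. For a cell $g$, let $X_g$ list the symbols of its servers, and let $Y_g=(Y_\ell)_{\ell\in g}$.

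A {\em view} is a pair $(\ell,v)$ in which $v$ is the tail of $\ell$ if $\kappa=1$, and either end of $\ell$ if $\kappa=2$. Each link has $\kappa$ views. If $v$ is the tail, $S_{\ell,v}$ lists the symbols at the heads of the other $w-1$ links of $h(\ell)$. If $v$ is the head, it lists the symbols at their tails. Let $S_{v,g}$ collect the $S_{\ell,v}$ with $\ell\in g$, and let $S_v=(S_{v,g})_{g\ni v}$. Then $S_v$ consists of the symbols of the neighbors of $v$ in the storage graph. So if $X$ is a codeword,
\begin{equation}\label{eq:repair}
H(X_v\mid S_v)=0 .
\end{equation}

Our random graph is a random wiring. The nodes are the servers, cells and groups, with values $(X_v,S_v)$, $(X_g,Y_g)$ and $Y_h$. There are two kinds of wires.
\begin{itemize}
\item A wire with signal $(X_v,S_{v,g})$ joins each cell $g$ to each of its servers $v$. These wires form one bundle for each site, label and position.
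\item A wire with signal $Y_\ell$ joins the cell of each link $\ell$ to its place in $h(\ell)$. These wires form one bundle for each nonempty bucket.
\end{itemize}
At both ends of a wire, the signal is computed from the value of the node by a rule that does not depend on the wiring. There are $O(|\cT|)=O(\sqrt n)$ bundles, so the scheme has parameters $(n,D)$ for a constant $D\ge2$. The word $X$ and its assignment $P$ determine each other.

The uniform distribution on a code need not be stable, and it may contain rare symbols. One maximization removes both problems. Put $\lambda=\eps_1/(4D\ln D)$.

\begin{lemma}\label{lem:reg}
Every nonempty code $\cC$ supports a random word $X$ such that:
\begin{enumerate}
\item $H(X)\ge\ln|\cC|-\eps_1n/2$;
\item each value of each $X_v$ has probability $0$ or at least $\sigma$;
\item the assignment of $X$ is $\lambda$-stable.
\end{enumerate}
\end{lemma}
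\begin{IEEEproof}
Among all distributions on $\cC$, maximize
$$
\Psi=H(X)-H_{\rm b}(\sigma)\sum_v|\mathrm{supp}\,X_v|-\lambda\sum_fH(L_f).
$$
A maximizer exists because $\Psi$ is upper semicontinuous. Each subtracted term lies between $0$ and $\eps_1n/4$, so comparison with the uniform distribution gives the first claim.

Let $W$ be a function of $X$. The average of $\Psi$ over the conditional laws of $X$ given $W$ is at most the maximum. Therefore
$$
H_{\rm b}(\sigma)\,\omega+\lambda\sum_fI(L_f;W)\le H(W),
$$
where $\omega\ge0$ is the expected decrease of $\sum_v|\mathrm{supp}\,X_v|$ on conditioning. This proves the third claim. If $X_v$ takes some value with probability $p\in(0,1)$, let $W$ be the indicator of that event. Both outcomes shrink the support of $X_v$, so $\omega\ge1$. Hence $H_{\rm b}(p)\ge H_{\rm b}(\sigma)$ and $p\ge\sigma$.
\end{IEEEproof}

\subsection{Gain and cost}

Let $\cC$ be an RDSS code and take $X$ from Lemma~\ref{lem:reg}. Define the {\em costs} of a group $h$ and of a cell $g$ by
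\begin{align*}
c_h&=\sum_{\ell\in h}H(X_\ell)-H(Y_h),\qquad c_g=T_g+\Delta_g,\\
T_g&=\sum_{v\in g}H(X_v)-H(X_g),\\
\Delta_g&=\sum_{\ell\in g}H(Y_\ell\mid X_\ell)-H(Y_g\mid X_g).
\end{align*}
All of these are nonnegative. Let $\gamma_{v,g}=I(X_v;S_{v,g})$, and put
\begin{align*}
\cost&=\sum_gc_g+\sum_hc_h,\\
\gain&=\sum_v\min\Big\{\ln q,\ \sum_{g\ni v}\gamma_{v,g}\Big\}.
\end{align*}

\begin{lemma}\label{lem:gc}
If the wiring satisfies Lemma~\ref{lem:bethe} with $\xi=\eps_1/2$, then
\begin{equation}\label{eq:gc}
H(X)\le\gain-\cost+\eps_1n/2 .
\end{equation}
In particular, $\cost\le2n\ln q$.
\end{lemma}
\begin{IEEEproof}
By the definitions,
\begin{align*}
H(X_g,Y_g)&=\sum_{v\in g}H(X_v)+\sum_{\ell\in g}\big[H(Y_\ell)-H(X_\ell)\big]-c_g,\\
H(Y_h)&=\sum_{\ell\in h}H(X_\ell)-c_h .
\end{align*}
After substitution, the node entropies minus the wire entropies in \eqref{eq:bethe} equal
$$
\sum_v\Big[H(X_v,S_v)-\sum_{g\ni v}H(S_{v,g}\mid X_v)\Big]-\cost .
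$$
Each bracket is at most $H(X_v)\le\ln q$, by subadditivity given $X_v$. By \eqref{eq:repair}, $H(X_v,S_v)=H(S_v)\le\sum_gH(S_{v,g})$, so the bracket is also at most $\sum_g\gamma_{v,g}$. The last claim follows from $H(X)\ge0$ and $\gain\le n\ln q$.
\end{IEEEproof}

It remains to show that the gain is at most about $\kappa$ times the cost. For a view $(\ell,v)$, let $v'$ be the other end of $\ell$, and define
$$
\beta_{\ell,v}=I(X_v;S_{\ell,v}\mid X_{v'}),\qquad \theta_{\ell,v}=I(X_{v'};S_{\ell,v}).
$$
Let $\beta_\ell$ and $\theta_\ell$ be their sums over the views of $\ell$. The term $\theta_\ell$ measures how well the group simulates the missing edge $\ell$. In Prop.~\ref{prop:yes}, one check makes it large for many links at once. The next lemma says that the cost of a group always pays for all the terms $\beta_\ell$ and for one term $\theta_\ell$.

\begin{lemma}\label{lem:group}
For every group $h$ and every $\ell_0\in h$,
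$$
\theta_{\ell_0}+\sum_{\ell\in h}\beta_\ell\le\kappa c_h .
$$
\end{lemma}
\begin{IEEEproof}
Let $A=(A_\ell)$ and $B=(B_\ell)$ be the symbols at the tails and heads of the links of $h$. The views of the tails contribute $H(A_\ell\mid B_\ell)-H(A_\ell\mid B)$ to $\beta_\ell$, and at most $\sum_\ell H(B_\ell)-H(B)$ to $\theta_{\ell_0}$. Since $\sum_\ell H(A_\ell\mid B)\ge H(A\mid B)$, their total is at most $\sum_\ell H(A_\ell,B_\ell)-H(A,B)=c_h$. For $\kappa=2$ the views of the heads are symmetric.
\end{IEEEproof}

Cells of small cost will need no term $\theta_\ell$ at all. The reason is the following fact, proved in the appendix. It is where the bound on the alphabet and the absence of rare symbols are used.

\begin{lemma}\label{lem:third}
Consider at most $r$ random variables, each of which takes every value with probability $0$ or at least $\sigma$. Let $T$ be their total correlation, and partition them into three tuples $A,B,S$. Then
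$$
I(A;S)-I(A;S\mid B)\le10\,\sigma^{-3r}\,T^{3/2}.
$$
\end{lemma}

Write $c_g^+=c_g+\sum_{\ell\in g}c_{h(\ell)}$. Call a cell {\em light} if $c_g\le\tau$, and {\em heavy} otherwise.

\begin{lemma}\label{lem:cell}
For every cell $g$ and every set $F$ of at most three of its links,
\begin{equation}\label{eq:heavy}
\sum_{v\in g}\gamma_{v,g}\le\kappa c_g+\sum_{\ell\in g}\beta_\ell+\sum_{\ell\in g\setminus F}\theta_\ell .
\end{equation}
If $g$ is light, then also
\begin{equation}\label{eq:light}
\sum_{v\in g}\gamma_{v,g}\le\kappa c_g+\sum_{\ell\in g}\beta_\ell+s\eta\,c_g^+ .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $\ell\sim v$ if $\ell\in g$ and $(\ell,v)$ is a view. Put
$$
\Delta_v=\sum_{\ell\sim v}H(S_{\ell,v}\mid X_\ell)-H(S_{v,g}\mid X_g).
$$
Order the links of $g$. The chain rule gives
\begin{align*}
\Delta_g&=\sum_{\ell\in g}I\big(Y_\ell;X_g,(Y_k)_{k<\ell}\mid X_\ell\big),\\
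\Delta_v&=\sum_{\ell\sim v}I\big(S_{\ell,v};X_g,(S_{k,v})_{k<\ell,\,k\sim v}\mid X_\ell\big).
\end{align*}
Since $S_{\ell,v}$ is a function of $Y_\ell$, each term of the second sum is at most the corresponding term of the first. Hence
\begin{equation}\label{eq:delta}
\Delta_v\le\Delta_g,\qquad\sum_{v\in g}\Delta_v\le\kappa\Delta_g .
\end{equation}

Let $O$ be any set of servers of $g$ other than $v$. Then
$$
I(X_v;S_{v,g}\mid X_O)\le\sum_{\ell\sim v}H(S_{\ell,v}\mid X_O)-H(S_{v,g}\mid X_g).
$$
If the other end $v'$ of $\ell$ is in $O$, then $H(S_{\ell,v}\mid X_O)$ exceeds $H(S_{\ell,v}\mid X_\ell)$ by at most $\beta_{\ell,v}$. In any case the excess is at most $I(X_\ell;S_{\ell,v})=\beta_{\ell,v}+\theta_{\ell,v}$. Thus
\begin{equation}\label{eq:cond}
I(X_v;S_{v,g}\mid X_O)\le\Delta_v+\sum_{\ell\sim v}\beta_{\ell,v}+\sum_{\ell\sim v,\ v'\notin O}\theta_{\ell,v}.
\end{equation}

To prove \eqref{eq:heavy}, let $O_v$ consist of the other ends of the links $\ell\in F$ with $\ell\sim v$. We have
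$$
\gamma_{v,g}\le I(X_v;X_{O_v})+I(X_v;S_{v,g}\mid X_{O_v}).
$$
By \eqref{eq:delta} and \eqref{eq:cond}, it suffices to show that $\sum_vI(X_v;X_{O_v})\le\kappa T_g$. For every ordering of the servers of $g$, we have $T_g=\sum_vI(X_v;X_{<v})$. The links in $F$ form a forest, by Lemma~\ref{lem:J}. If $\kappa=1$, some ordering places each $O_v$ before $v$, and we are done. If $\kappa=2$, color the forest properly with two colors. Placing one color class last shows that this class contributes at most $T_g$.

To prove \eqref{eq:light}, let $B$ list the symbols of the servers of $g$ other than $v$. By \eqref{eq:delta} and \eqref{eq:cond}, it suffices to show that
\begin{equation}\label{eq:inter}
I(X_v;S_{v,g})-I(X_v;S_{v,g}\mid B)\le\eta\,c_g^+ .
\end{equation}
The left side is at most $I(X_v;B)\le T_g\le c_g$. So we may assume that $c_g>\eta c_g^+$, and then $c_g^+<\tau/\eta$.

The tuple $(X_g,S_{v,g})$ consists of at most $r$ server symbols, counted with repetition. Their total correlation is
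$$
T_g+\Delta_v+\sum_{\ell\sim v}\TC\big(X_\ell;\ \text{the $w-1$ entries of }S_{\ell,v}\big).
$$
The term for $\ell$ is at most $c_{h(\ell)}$, so the whole expression is at most $c_g^+$. By Lemmas~\ref{lem:reg} and \ref{lem:third}, the left side of \eqref{eq:inter} is at most $10\sigma^{-3r}(\tau/\eta)^{1/2}c_g^+=\eta c_g^+$.
\end{IEEEproof}

\subsection{Few cells cannot share many groups}

There are few heavy cells, since each has cost more than $\tau$. We show that when the game has small value, few cells rarely meet in a group. The first step is a count of the kind used for stopping sets of low-density parity-check codes \cite{di}.

Call a set $I$ of links a {\em stopping set} if every cell has either no links or at least three links in $I$, no group has exactly one link in $I$, and $I$ contains at most a fraction $\rho$ of every bucket.

\begin{lemma}\label{lem:stop}
With probability $1-o(1)$, every stopping set has fewer than $\eps_1n/s$ links.
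\end{lemma}
\begin{IEEEproof}
Let the nonempty bucket $B$ have $M_B$ links. Fix the numbers $i_B=|I\cap B|$, with $p_B=i_B/M_B\le\rho$, and let $i=\sum_Bi_B$. There are $e^{o(n)}$ choices of these numbers. Products below run over the buckets with $i_B>0$.

We first count the sets $I$ that satisfy the condition on cells. Give each link $\ell\in B$ the weight $x_\ell=p_B^{1/3}\le1$. A product of three or more weights from a cell $g$ is at most $\sum_{\ell\in g}x_\ell^3$. So the sum of $\prod_{\ell\in I}x_\ell$ over all such sets is at most
$$
\prod_g\Big(1+2^d\sum_{\ell\in g}x_\ell^3\Big)\le\exp\Big(2^d\sum_BM_Bp_B\Big)=e^{2^di}.
$$
Hence at most $e^{2^di}\prod_Bp_B^{-i_B/3}$ of them have the prescribed numbers $i_B$.

Fix one such set. If it satisfies the condition on groups, then $I\cap B$ lies within $k=\lfloor i_B/2\rfloor$ groups. As $i_B/2\le M_B/w$, this has probability at most
\begin{align*}
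\binom{M_B/w}{k}\Big(\frac{wk}{M_B}\Big)^{i_B}
&\le\Big(\frac{2e}{wp_B}\Big)^{i_B/2}\Big(\frac{wp_B}{2}\Big)^{i_B}\\
&\le(2wp_B)^{i_B/2}.
\end{align*}
The buckets are divided independently. The expected number of stopping sets with the prescribed numbers is therefore at most
$$
\big(e^{2^d}(2w)^{1/2}\rho^{1/6}\big)^i=e^{-i}.
$$
Sum over all choices with $i\ge\eps_1n/s$.
\end{IEEEproof}

\begin{lemma}\label{lem:sparse}
Suppose the game has value at most $\delta$ and the conclusion of Lemma~\ref{lem:stop} holds. Let $\mathcal A$ be a set of at most $\eps_1Km|\cT|$ cells. Then there are a set $V_0$ of at most $3\eps_1n$ servers, a subset $\mathcal A'\subseteq\mathcal A$, and a set $F_g$ of at most three links of each $g\in\mathcal A'$, such that:
\begin{enumerate}
\item all servers of the cells in $\mathcal A\setminus\mathcal A'$ are in $V_0$;
\item each group contains at most one link of $\bigcup_{g\in\mathcal A'}(g\setminus F_g)$.
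\end{enumerate}
\end{lemma}
\begin{IEEEproof}
At most a fraction $\eps_1$ of the sites contain more than $Km$ cells of $\mathcal A$. Put the servers of these sites in $V_0$, and delete their cells from $\mathcal A$.

Call a bucket {\em crowded} if more than a fraction $\rho$ of its links belong to the remaining cells. For fixed $j$ and $z$, these cells have at most $Kmn_{j,z}$ links in the buckets $(j,z,\cdot)$, each of which has size $2mn_{j,z}$. So at most $K/(2\rho)$ of these buckets are crowded. Let $\Lambda_z$ be the set of all $b$ such that $(j,z,b)$ is crowded for some $j$. Then $|\Lambda_z|\le\Lambda$. By Lemma~\ref{lem:lists} and \eqref{eq:const}, at most a fraction $\eps_1$ of the sites are bad. Put their servers in $V_0$ and delete their cells too. Every remaining cell now has at most one link in a crowded bucket.

Call a link of a remaining cell {\em shared} if its group contains a link of another remaining cell. As long as some remaining cell $g$ has at most three shared links, let $F_g$ be the set of these links and move $g$ to $\mathcal A'$. A link in $g\setminus F_g$ is the last remaining link of its group when $g$ is moved. This gives the second claim.

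When the process stops, each remaining cell has at least four shared links. At least three of them lie in buckets that are not crowded. The set of all shared links in such buckets is a stopping set. So fewer than $\eps_1n/s$ cells remain, and we put their servers in $V_0$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Thm.~\ref{thm:game} to $\varphi$ and build $G$ as in Section~\ref{sec:con}. This takes polynomial time. (With fair coins, the random bijections can be sampled up to an exponentially small error in distribution.) Part 1 is Prop.~\ref{prop:yes}.

Suppose that $\varphi$ is unsatisfiable. With probability $1-o(1)$, the conclusion of Lemma~\ref{lem:stop} holds, and so does that of Lemma~\ref{lem:bethe} with $\xi=\eps_1/2$, for all $q\le Q$ and both values of $\kappa$. Fix such an outcome, a code $\cC$, and $X$ as above.

By Lemma~\ref{lem:gc}, the number of heavy cells is at most $2n\ln Q/\tau=\eps_1Km|\cT|$. Apply Lemma~\ref{lem:sparse} to the set of heavy cells. Every cell that contains a server outside $V_0$ is light or belongs to $\mathcal A'$. Hence
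$$
\gain\le3\eps_1n\ln q+\sum_{g\ \text{light or in}\ \mathcal A'}\ \sum_{v\in g}\gamma_{v,g}.
$$
Use \eqref{eq:light} for the light cells, and \eqref{eq:heavy} with $F=F_g$ for the cells in $\mathcal A'$. In the resulting sum, each $\beta_\ell$ appears at most once, and each group contributes at most one term $\theta_\ell$. Lemma~\ref{lem:group} bounds these terms by $\kappa\sum_hc_h$. Also $\sum_gc_g^+\le w\,\cost\le2wn\ln q$. We conclude that
\begin{equation}\label{eq:final}
\gain\le\kappa\,\cost+4\eps_1n\ln q .
\end{equation}
Now combine Lemma~\ref{lem:reg}, \eqref{eq:gc} and \eqref{eq:final}, and use $2\ln q\ge1$:
\begin{align*}
\ln|\cC|&\le\gain-\cost+\eps_1n\\
&\le\Big(1-\frac1\kappa\Big)\gain+6\eps_1n\ln q\\
&\le\Big(1-\frac1\kappa+\eps\Big)n\ln q .
\end{align*}
For $\kappa=1$ this is the bound for $G$, and for $\kappa=2$ it is the bound for $\tilde G$. \hfill\IEEEQED

\section{Larger alphabets}\label{sec:large}

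The {\em vector capacity} of a graph is $\rdss(G)=\sup_p\rdss_{2^p}(G)$ \cite{maz}. Our reduction gives no hardness for it, because a large enough symbol lets a server take part in all its cells at once.

\begin{proposition}\label{prop:vector}
Every graph $G$ of Section~\ref{sec:con} satisfies $\rdss_{2^{2R}}(G)\ge(1-\eps)n$, whatever the value of the game.
\end{proposition}
\begin{IEEEproof}
Give each server one bit for each of its $2R$ cells. On every cell, set the forms of Lemma~\ref{lem:J} to zero, using the bits of that cell. For every group, require that the bits at the heads of its links sum to zero, again using the bit that belongs to the cell of each link. Each bit is recovered as in Prop.~\ref{prop:yes}. There are $2Rn$ bits and at most $2Rn(2/a+d/w)$ equations.
\end{IEEEproof}

By \eqref{eq:sandwich}, it follows that $VC(\tilde G)\ge(1-\eps)n$ in both cases of Thm.~\ref{thm:main}. Applying the reduction to an unsatisfiable formula also gives an unconditional statement. For every $Q$, restricting to alphabets of size at most $Q$ can lose a factor arbitrarily close to $2$ in an undirected graph, which is the most that \eqref{eq:sandwich} allows. In a directed graph it can lose an arbitrarily large factor.

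Three questions remain. The first is whether the threshold for the vector capacity is also $2$. The second is whether the reduction can be made deterministic. Randomness enters only through Lemmas~\ref{lem:bethe} and \ref{lem:stop}. The third is how fast the best ratio for directed graphs grows with $n$. The ratio $O(\log n\log\log n)$ of \cite{maz} is obtained with vector codes of unbounded length, and we have shown only that over a fixed alphabet the ratio is unbounded.

\appendix

\subsection{Proof of Lemma \ref{lem:bethe}}

We take a union bound over approximations to the laws of the nodes. Its price is then spread over $k$ independent samples.

By compactness, there is a finite set $\mathcal M$ of strictly positive distributions on $[D]$ such that every distribution $\mu$ on $[D]$ has some $\nu\in\mathcal M$ with
\begin{equation}\label{eq:net}
-\sum_x\mu(x)\ln\nu(x)\le H(\mu)+\frac{\xi}{3D}.
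\end{equation}
Put $C=1+D\ln|\mathcal M|$ and $k=\lceil3C/\xi\rceil$.

Let $\mathbf p=(p^1,\dots,p^k)$ be a tuple of assignments. It gives each port a word in $[D]^k$. For a bundle $B$, let $N_B(\mathbf p)$ be the number of distinct orderings of the multiset of words on the first half of $B$. The probability that all of $p^1,\dots,p^k$ are consistent is either $0$ or $\prod_BN_B(\mathbf p)^{-1}$. For a choice $\nu=(\nu_y)$ of a member of $\mathcal M$ at each node, define
$$
F_\nu(\mathbf p)=\prod_{i=1}^k\prod_y\nu_y(p^i_y)\cdot\prod_BN_B(\mathbf p).
$$
The sum of $F_\nu$ over the consistent tuples has expectation at most $1$. There are at most $|\mathcal M|^{Dn}$ choices of $\nu$. By Markov's inequality, with probability at least $1-e^{-n}$ this sum is at most $e^{Cn}$ for all $\nu$. Fix such a wiring.

Let $P$ be $\lambda$-stable, and choose $\nu_y$ by \eqref{eq:net} for the law of $P_y$. Let $\mathbf P=(P^1,\dots,P^k)$ consist of independent copies of $P$. Jensen's inequality gives $H(\mathbf P)+\E\ln F_\nu(\mathbf P)\le Cn$. Hence
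\begin{equation}\label{eq:jensen}
kH(P)\le k\sum_yH(P_y)-\sum_B\E\ln N_B(\mathbf P)+\frac{2k\xi n}{3}.
\end{equation}

Let $\mathbf L_f=(L_f^1,\dots,L_f^k)$ be the word on the wire $f$. Let $\hat\mu_B$ be the empirical distribution of these words over the $M_B$ wires of $B$, and let $W=(\hat\mu_B)_B$. Then $W$ takes at most $e^{\zeta}$ values, where
$$
\zeta=D^{k+1}\sqrt n\,\ln(Dn+1)=o(n).
$$
The standard bound on multinomial coefficients is
$$
\ln N_B\ge M_BH(\hat\mu_B)-D^k\ln(M_B+1).
$$
Given $W$, the average over $f\in B$ of the conditional laws of $\mathbf L_f$ is $\hat\mu_B$. So concavity of entropy gives
\begin{align}
\sum_B\E\ln N_B&\ge\sum_fH(\mathbf L_f\mid W)-\zeta\nonumber\\
&=k\sum_fH(L_f)-\sum_fI(\mathbf L_f;W)-\zeta.\label{eq:types}
\end{align}

Let $P^{-i}$ denote all copies except the $i$th. As the copies are independent,
$$
I(\mathbf L_f;W)\le\sum_{i=1}^kI(L_f^i;W\mid P^{-i}).
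$$
For each value of $P^{-i}$, the variable $W$ is a function of $P^i$. Stability \eqref{eq:stable} then gives $\sum_fI(\mathbf L_f;W)\le k\zeta/\lambda$. Substitute this and \eqref{eq:types} into \eqref{eq:jensen} and divide by $k$. The result is \eqref{eq:bethe}, once $\zeta/k+\zeta/\lambda\le\xi n/3$. \hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:third}}

Let $\nu$ be the product of the marginals, and write the joint law as $(1+\phi)\nu$. Every atom of $\nu$ has mass at least $\sigma^r$. Pinsker's inequality therefore gives $|\phi|\le\zeta$, where $\zeta=\sigma^{-r}\sqrt{2T}$.

For a union $O$ of some of the tuples $A,B,S$, let $T_O$ be the total correlation of the variables in $O$, and let $\phi_O=\E_\nu[\phi\mid O]$. Then
$$
T_O=\E_\nu\big[(1+\phi_O)\ln(1+\phi_O)\big].
$$
For all $x\ge-1$ we have $|(1+x)\ln(1+x)-x-x^2/2|\le|x|^3/2$. Since $\E_\nu\phi_O=0$, it follows that
\begin{equation}\label{eq:taylor}
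\Big|T_O-\frac12\|\phi_O\|^2\Big|\le\frac{\zeta^3}{2},
\end{equation}
with the norm of $L^2(\nu)$. Writing mutual informations in terms of entropies gives
\begin{align*}
I(A;S\mid B)-I(A;S)={}&T_{ABS}-T_{AB}-T_{AS}-T_{BS}\\
&+T_A+T_B+T_S .
\end{align*}

Let $E_A,E_B,E_S$ be the operators that average out the respective tuples under $\nu$. They are commuting orthogonal projections, and $E_AE_BE_S\phi=0$. If each $T_O$ above is replaced by $\frac12\|\phi_O\|^2$, the right side becomes
$$
\frac12\big\langle\phi,(1-E_A)(1-E_B)(1-E_S)\phi\big\rangle\ge0 .
$$
By \eqref{eq:taylor}, the seven replacements change the sum by at most $7\zeta^3/2\le10\,\sigma^{-3r}T^{3/2}$. \hfill\IEEEQED

\end{document}
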